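\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
\begin{center}
{\bf\Large Short proofs of Ooms' theorems on the Poisson center and on Dixmier's fourth problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}\\
Ooms proved that the Poisson center of a nilpotent Lie algebra $\g$ of index at most two is a polynomial algebra. We derive this by taking the greatest common divisor of the partial derivatives of an invariant and then integrating. The argument applies whenever $\g$ has no proper semi-invariants and its index exceeds the dimension of its center by at most one, which settles a question of Ooms. We also give a direct proof of his reduction of Dixmier's fourth problem to the canonical truncation, without assuming that $\g$ is algebraic.

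\bigskip
{\bf\large 1. Introduction}

Throughout, $\g$ is a finite dimensional Lie algebra over a field $k$ of characteristic zero, with center $Z(\g)$ and index $i(\g)$. We write $Y(\g)=S(\g)^{\g}$ for the Poisson center of the symmetric algebra, and call $\g$ coregular if $Y(\g)$ is a polynomial algebra over $k$. The division ring of fractions of the enveloping algebra $U(\g)$ is $D(\g)$, and its center is $Z(D(\g))$. The paper [O1] studies two questions:
\begin{itemize}
\item[1)] Which Lie algebras are coregular?
\item[2)] Must $Z(D(\g))$ be rational, i.e.\ purely transcendental, over $k$? (This is Dixmier's fourth problem [D3].)
\end{itemize}
It singles out a main result on each, namely its Theorems 45 and 66. Our aim is to give short, self-contained proofs of both. In section 3 we obtain:

{\bf Theorem 2.} (Short version) If $\g$ has no proper semi-invariants and $i(\g)\le\dim Z(\g)+1$, then $\g$ is coregular.

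{\bf Corollary 3.} [O1, Theorem 45] If $\g$ is nilpotent and $i(\g)\le 2$, then $\g$ is coregular.

The proof in [O1] treats the case $i(\g)=\dim Z(\g)$ separately. In the remaining case it starts from Dixmier's description of a localization of $Y(\g)$ [D1] and then removes the denominators. Yakimova noted another derivation [O1, Remark 46], from a theorem of Brion on unipotent groups [Br]. The proof below needs only linear algebra and unique factorization in $S(\g)$. It uses no structure theorem for invariants and no transcendence degrees.

Theorem 2 answers [O1, Question 48] affirmatively. It also yields the description of the generator given in [O1] (Proposition 4 and Remark 5), and the coregularity theorem for quadratic Lie algebras (Corollary 7).

Several ingredients have antecedents. Lemma 1 is modelled on the fact that the greatest common divisor of the maximal nonzero minors of the structure matrix is a semi-invariant [DNO]. Coprimality of partial derivatives, or of Jacobian minors, is a known criterion for generating a ring of constants [Ay, PPY, JS]. Our final induction is the usual one for a locally nilpotent derivation with a slice. The closest general result is due to Abhyankar, Eakin and Heinzer [AEH]: if $A\subset C\subset A[x_1,\ldots,x_m]$, with $A$ and $C$ factorial and $C$ of transcendence degree one over $A$, then $C=A[f]$ for some $f$. Theorem 2 could also be deduced from it by verifying these hypotheses for $Y(\g)$. None of these results is used here.

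Section 4 concerns the second question and the canonical truncation $\g_\Lambda$ (see 2.2).

{\bf Theorem 9.} (Short version) If $Z(D(\g_\Lambda))$ is generated, as a field, by algebraically independent semi-invariants of $U(\g)$, then $Z(D(\g))$ is rational over $k$.

For $\g$ algebraic and $k$ algebraically closed this is [O1, Theorem 66]; see [O2] for later work on the problem. We keep the generators found in [O1]. We dispense with the decomposition of algebraic Lie algebras, with the rationality of eigenvalues, and with the theorem that central fractions are quotients of semi-invariants.

\bigskip
{\bf\large 2. Preliminaries}

{\bf 2.1 Gradients and the index}\\
Put $A=S(Z(\g))\subset Y(\g)$ and let $x_1,\ldots,x_m$ be a basis of a complement of $Z(\g)$ in $\g$. Then $S(\g)=A[x_1,\ldots,x_m]$. Its field of fractions is denoted by $R(\g)$, and $\deg$ is the total degree in $S(\g)$. Write $\partial_i=\partial/\partial x_i$ and let $\nabla u$ be the column vector with entries $\partial_1u,\ldots,\partial_mu$. Thus $\nabla u=0$ if and only if $u\in A$.

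An element $x\in\g$ acts on $S(\g)$ by the derivation $\ad x=\sum_j[x,x_j]\,\partial_j$. So the $m\times m$ matrix $B=([x_i,x_j])$ satisfies
\begin{equation}
B\,\nabla u=0\quad\text{for all } u\in Y(\g).
\end{equation}
The index $i(\g)$ is the least dimension of the kernel of the form $\xi([\cdot,\cdot])$ on $\g$, for $\xi\in\g^*$. This form has the same rank as $\xi(B)$. Hence $i(\g)=\dim\g-\rank B$, that is,
\begin{equation}
\dim_{R(\g)}\ker B=i(\g)-\dim Z(\g).
\end{equation}

{\bf 2.2 Semi-invariants and the canonical truncation}\\
An element $u$ of $S(\g)$ or $D(\g)$ has weight $\lambda\in\g^*$ if $\ad x(u)=\lambda(x)u$ for all $x\in\g$. A nonzero element of $S(\g)$ or $U(\g)$ with a weight is a semi-invariant. It is proper if its weight is not zero. Since $S(\g)$ and $U(\g)$ are isomorphic $\g$-modules, the same set $\Lambda$ of weights occurs in both. The canonical truncation is $\g_\Lambda=\bigcap_{\lambda\in\Lambda}\ker\lambda$. It contains $[\g,\g]$, so it is an ideal.

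If $\g$ is nilpotent, every $\ad x$ is locally nilpotent on $S(\g)$. Hence $\g$ has no proper semi-invariants.

\bigskip
{\bf\large 3. Coregularity for Lie algebras of small index}

{\bf 3.1 The main theorem}

{\bf Lemma 1.} Let $u\in Y(\g)\setminus A$. Then the greatest common divisor $p$ of $\partial_1u,\ldots,\partial_mu$ is a semi-invariant.

{\bf Proof.} Let $x\in\g$ and $d=\ad x$. Applying $\partial_i$ to $\sum_j[x,x_j]\,\partial_ju=0$ gives
$$d(\partial_iu)=-\sum_j\partial_i([x,x_j])\,\partial_ju ,$$
so $p$ divides $d(\partial_iu)$. Write $\partial_iu=pv_i$. Then $p$ divides $d(\partial_iu)-p\,d(v_i)=d(p)v_i$ for every $i$. As $\gcd(v_1,\ldots,v_m)=1$, it divides $d(p)$. But $d$ does not raise degrees, so $d(p)\in kp$. \hfill$\square$

{\bf Theorem 2.} Suppose that $\g$ has no proper semi-invariants and that $i(\g)\le\dim Z(\g)+1$. Then either $Y(\g)=A$, or $Y(\g)=A[f]$ with $f$ transcendental over $A$. In both cases $\g$ is coregular.

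{\bf Proof.} Assume $Y(\g)\ne A$. By (1) and (2), $\ker B$ is a line. Let $v\in S(\g)^m$ be a vector spanning it whose entries have greatest common divisor $1$. For each $u\in Y(\g)$ we then have
$$\nabla u=\delta(u)\,v\quad\text{with } \delta(u)\in S(\g),$$
because a denominator of $\delta(u)$ would divide every entry of $v$. If $u\notin A$, then $\delta(u)$ is a greatest common divisor of the $\partial_iu$. So Lemma 1 gives
\begin{equation}
0\neq\delta(u)\in Y(\g)\quad\text{and}\quad\deg\delta(u)<\deg u .
\end{equation}

Take $w\in Y(\g)\setminus A$ of least degree. By (3), $\delta(w)$ is a nonzero element of $A$. It divides all the $\partial_iw$, and hence all nonconstant terms of $w\in A[x_1,\ldots,x_m]$. Thus $w=a+\delta(w)f$, where $a\in A$ is the constant term and $f\in S(\g)$. It follows that $f\in Y(\g)$ and $\nabla f=v$. In particular $f\notin A$, so $f$ is transcendental over $A$.

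We show by induction on the degree that every $u\in Y(\g)\setminus A$ lies in $A[f]$. By (3) and induction, $\delta(u)\in A[f]$. Taking an antiderivative, we can write $\delta(u)=P'(f)$ with $P\in A[T]$. Then
$$\nabla\bigl(u-P(f)\bigr)=\bigl(\delta(u)-P'(f)\bigr)v=0,$$
so $u\in P(f)+A\subset A[f]$. \hfill$\square$

{\bf Corollary 3.} A nilpotent Lie algebra $\g$ is coregular if $i(\g)\le\dim Z(\g)+1$, and in particular if $i(\g)\le2$.

{\bf Proof.} There are no proper semi-invariants by 2.2, and $Z(\g)\ne0$ unless $\g=0$. \hfill$\square$

{\bf 3.2 The generator}

{\bf Proposition 4.} Let $\g$ be as in Theorem 2. If $h\in Y(\g)\setminus A$ and $\gcd(\partial_1h,\ldots,\partial_mh)=1$, then $Y(\g)=A[h]$.

{\bf Proof.} Here $\delta(h)$ is a nonzero scalar $c$. Hence $\nabla(h-cf)=0$, i.e.\ $h\in cf+A$. \hfill$\square$

{\bf Remark 5.} Keep the hypotheses of Theorem 2.
\begin{itemize}
\item[(a)] Suppose $Z(\g)=kz$ and $h=z^rx_j+u\in Y(\g)$, where $u$ is homogeneous of degree $r+1$, does not involve $x_j$ and is not divisible by $z$. The greatest common divisor of the $\partial_ih$ divides $\partial_jh=z^r$. Since $u$ is nonconstant modulo $z$, some $\partial_ih=\partial_iu$ with $i\ne j$ is not divisible by $z$. So $Y(\g)=k[z,h]$. This is the claim made in the proof of [O1, Theorem 45].
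\item[(b)] If $Y(\g)\ne A$, the generator can be read off from $B$. This skew-symmetric matrix has rank $m-1$, so its kernel is spanned by the vector with entries $(-1)^i\Pf B_i$, where $B_i$ is $B$ without its $i$th row and column. The greatest common divisor of these Pfaffians is the fundamental semi-invariant $p_\g$ of [O1]. So $f$ is found by integrating
$$\partial_if=(-1)^i\,\Pf B_i/p_\g,\qquad i=1,\ldots,m,$$
with constant term zero. It is homogeneous of degree $\frac12(m+1)-\deg p_\g$. For $\dim Z(\g)=1$ this is the value $\frac12\dim\g-\deg p_\g$ found in [O1].
\end{itemize}

{\bf Example 6.} Let $\g$ have basis $x_1,x_2,x_3,z$ and nonzero brackets $[x_1,x_2]=x_3$, $[x_1,x_3]=z$. The kernel of $B$ is spanned by $(0,z,-x_3)$, which is the gradient of $f=zx_2-\frac12x_3^2$. Hence $Y(\g)=k[z,f]$.

The standard filiform Lie algebra of dimension five has index $3$ and a one-dimensional center, and it is not coregular [D2, Proposition 2]. So the bound in Theorem 2 cannot be raised to $\dim Z(\g)+2$.

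{\bf 3.3 Quadratic Lie algebras}\\
Recall that $\g$ is quadratic if it carries a nondegenerate, symmetric, invariant bilinear form $b$. Cases (i) and (ii) below make up [O1, Theorem 52].

{\bf Corollary 7.} A quadratic Lie algebra $\g$ with $i(\g)\le\dim Z(\g)+1$ is coregular. This applies when
\begin{itemize}
\item[(i)] $i(\g)=2$ and $\g\ne[\g,\g]$, or
\item[(ii)] $i(\g)=3$ and $\g$ is nilpotent.
\end{itemize}

{\bf Proof.} Let $(y_i)$ and $(y_i^*)$ be bases of $\g$ that are dual with respect to $b$. The derivation $\sum_iy_i^*\ad y_i$ of $S(\g)$ sends $x\in\g$ to $\sum_{i,j}b([y_i,x],y_j)\,y_i^*y_j^*$. This is zero, since the coefficients are skew-symmetric in $i,j$. So the derivation vanishes. Applying it to a semi-invariant of weight $\lambda$ gives $\sum_i\lambda(y_i)y_i^*=0$, whence $\lambda=0$. Now Theorem 2 gives the first assertion.

Since $Z(\g)=[\g,\g]^\perp$, we have $\dim Z(\g)=\dim\g/[\g,\g]$. This is at least $1$ in case (i). It is at least $2$ in case (ii), because a nilpotent Lie algebra is generated by any complement of its derived algebra, and $\dim\g\ge3$. \hfill$\square$

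\bigskip
{\bf\large 4. Dixmier's fourth problem}

The next inclusion is known [O1, Lemma 65]. Conjugation by a semi-invariant, on which our proof rests, is a standard tool [BGR, DNO].

{\bf Lemma 8.} $Z(D(\g))\subset Z(D(\g_\Lambda))$.

{\bf Proof.} Let $z\in Z(D(\g))$. Write $za=b$ with $a,b\in U(\g)$, where $a\ne0$ has the least possible degree for the canonical filtration.

Let $u\in U(\g)$ be a semi-invariant of weight $\lambda$. The automorphism $\tau_\lambda:c\mapsto u^{-1}cu$ of $D(\g)$ sends $x\in\g$ to $x+\lambda(x)$. So it preserves $U(\g)$, and $\tau_\lambda-1$ lowers degrees there. Since $\tau_\lambda$ fixes $z$, we have
$$z\,(\tau_\lambda a-a)=\tau_\lambda b-b .$$
The minimality of $a$ forces $\tau_\lambda a=a$, and then $\tau_\lambda b=b$.

Choose a basis $\lambda_1,\ldots,\lambda_r\in\Lambda$ of the span of $\Lambda$, and $t_1,\ldots,t_r\in\g$ with $\lambda_i(t_j)=\delta_{ij}$. By the Poincar\'e--Birkhoff--Witt theorem, ordered monomials identify the vector space $U(\g)$ with $U(\g_\Lambda)\otimes k[t_1,\ldots,t_r]$. Under this identification $\tau_{\lambda_i}$ is the substitution $t_i\mapsto t_i+1$. In characteristic zero, a polynomial fixed by this substitution does not involve $t_i$. Hence $a,b\in U(\g_\Lambda)$. So $z=ba^{-1}$ lies in $D(\g_\Lambda)$, where it is central. \hfill$\square$

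{\bf Theorem 9.} Suppose that $Z(D(\g_\Lambda))=k(u_1,\ldots,u_s)$, where the $u_j$ are algebraically independent semi-invariants of $U(\g)$, of weights $\mu_j$. For $\beta\in\mathbb Z^s$ put $u^\beta=u_1^{\beta_1}\cdots u_s^{\beta_s}$. Let $\gamma_1,\ldots,\gamma_q$ be a basis of the free abelian group
$$K=\{\beta\in\mathbb Z^s\mid\beta_1\mu_1+\cdots+\beta_s\mu_s=0\}.$$
Then $u^{\gamma_1},\ldots,u^{\gamma_q}$ are algebraically independent and generate the field $Z(D(\g))$. In particular, $Z(D(\g))$ is rational over $k$.

{\bf Proof.} The monomial $u^\beta$ has weight $\sum_j\beta_j\mu_j$, so the $u^{\gamma_i}$ are central. They are algebraically independent because distinct monomials in them are distinct Laurent monomials in the $u_j$.

Let $z\in Z(D(\g))$. By Lemma 8, $za=b$ with $a,b\in k[u_1,\ldots,u_s]$ and $a\ne0$. Group the monomials by weight, writing $a=\sum_\mu a_\mu$ and $b=\sum_\mu b_\mu$. Each $za_\mu$ has weight $\mu$, and the sum of the weight spaces of $D(\g)$ is direct. Hence $za_\mu=b_\mu$ for all $\mu$. Choose $\mu$ with $a_\mu\ne0$, and a monomial $u^\alpha$ occurring in $a_\mu$. Then
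$$z=(b_\mu u^{-\alpha})\,(a_\mu u^{-\alpha})^{-1}.$$
Both $b_\mu u^{-\alpha}$ and $a_\mu u^{-\alpha}$ are linear combinations of the $u^\beta$ with $\beta\in K$. So $z\in k(u^{\gamma_1},\ldots,u^{\gamma_q})$. \hfill$\square$

{\bf Remark 10.} For $k$ algebraically closed, the fields $Z(D(\g))$ and $R(\g)^\g$ are isomorphic over $k$ [RV]. So, as in [O1], Theorem 9 also gives the rationality of $R(\g)^\g$.

\renewcommand{\refname}{\normalsize References}
\end{document}
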